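# A converse to the Cartan classification of random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Riemannian symmetric space defines random matrix ensembles whose eigenvalue statistics are fixed by its restricted roots. We ask whether the eigenvalue statistics alone force the symmetric space. For positive and negative curvature they do. Suppose that a matrix diffusion with stationary independent multiplicative increments, of any size, covariance and drift, has the eigenvalue distribution attached to a root system with arbitrary real multiplicities. Then it lives on a symmetric space, its noise is isotropic there, and its repulsion exponents belong to Cartan's list. For the standard spectra of rank at least four, exactly ten classes remain. For a quantum wire with independent forward and backward scattering and no drift, the distribution at a single length suffices. For zero curvature we prove the converse under an isotropy condition and show that it fails without one. In particular, we give a $3\times3$ matrix with jointly gaussian entries whose eigenvalues follow the gaussian $\beta$-ensemble with $\beta=1/3$.

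## 1 Introduction

The link between random matrices and symmetric spaces originates with Dyson [2]. It was extended to transfer matrices by Hüffmann [3] and to superconductors by Altland and Zirnbauer [4]. Caselle and Magnea [1] assembled it into one classification. The circular, gaussian and transfer matrix ensembles correspond to spaces of positive, zero and negative curvature, and their indices to root multiplicities. The Dorokhov–Mello–Pereyra–Kumar (DMPK) equation becomes a radial heat equation. They called the classification tentative, since nothing in it prevents an ensemble from lying outside Cartan's list.

Later work strengthened the route from symmetry to spectrum. Heinzner, Huckleberry and Zirnbauer [5] proved that symmetries of disordered fermions lead to the ten classical families. The associated diffusions and matrix factorizations were developed in [6, 7, 8]. Mello and Tomsovic [9] showed that isotropy of the low moments of a thin slice of wire is enough for the DMPK equation. Each of these results assumes a symmetry or an isotropy.

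The eigenvalue laws themselves make sense for all real multiplicities, and matrix models for them exist. The models of Dumitriu and Edelman [10] have non-gaussian entries. The diffusions of Allez and Guionnet [11], Huang, Inauen and Menon [12], Menon and Yu [13] and Mundo [14] use noise that depends on the current matrix. A wire, however, is built from independent slices. This leaves open whether some large matrix model with independent increments could give, for instance, the DMPK equation with $\beta=3$.

Our aim is to settle this by proving the converse of the correspondence in [1], with no symmetry assumed. The closest results known to us are the following. Bakry and Zani [15] computed the spectral processes of particular matrices over Clifford algebras. Houdré and Kidonakis [16] used a small-ball exponent to rule out gaussian matrix representations of a Brownian functional. We also count dimensions by small balls. A second ingredient is related to the observation of Karp and Pinsky [17] that small extrinsic balls detect the second fundamental form.

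The paper has two parts. Part I fixes the setting (section 2) and proves two estimates for matrix diffusions (section 3). Part II contains the main theorem (section 4), its single-length version for quantum wires (section 5), and the flat case (section 6). Two topics are left aside:

- processes with jumps;
- asymptotic universality, since all our statements concern exact laws at finite matrix size.

# Part I

## 2 Root data and matrix diffusions

We first define the two objects to be compared: an eigenvalue law built from a root system, and a general matrix diffusion.

### 2.1 Spectral data

A *spectral datum* $(\mathfrak a,R,m)$ consists of:

- a linear subspace $\mathfrak a\subset\mathbb R^N$, the space of allowed spectra, with the induced euclidean norm;
- a crystallographic root system $R\subset\mathfrak a^*$, which need not be reduced or span $\mathfrak a^*$;
- real multiplicities $m_\alpha>0$, invariant under the Weyl group $W$.

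Put

$$w(q)=\prod_{\alpha\in R^+}|\alpha(q)|^{m_\alpha},\qquad d=\dim\mathfrak a+\sum_{\alpha\in R^+}m_\alpha .\tag{2.1}$$

Let $\mathcal A$ be the finite group of isometries of $\mathfrak a$ induced by coordinate permutations preserving $\mathfrak a$. We require that $W\subset\mathcal A$ and that $w$ is $\mathcal A$-invariant.

The datum is *tight* if $R$ is reduced and every difference $q_j-q_k$ that is a nonzero multiple of a root $\alpha$ on $\mathfrak a$ equals $\pm\alpha$.

**Example:** The following *standard* data are tight, for any degeneracy $\ell\ge1$.

- Type A: the entries of $q$ are $x_1,\dots,x_n$, each repeated $\ell$ times. The roots $x_i-x_j$ have multiplicity $\beta$.
- Type C: the entries are $\pm x_1,\dots,\pm x_n$, each repeated $\ell$ times. The roots $\pm x_i\pm x_j$ have multiplicity $m_o$. The roots $\pm2x_i$ have multiplicity $m_l$, and are omitted if $m_l=0$.

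The *flat law* $\nu^0$ is the probability measure on $\mathfrak a$ proportional to $e^{-|q|^2/2}w(q)\,dq$. For the curved laws, let $\kappa=1$ stand for negative curvature and $\kappa=i$ for positive curvature, and set

$$J(q)=\prod_{\alpha\in R^+}|\sinh\kappa\alpha(q)|^{m_\alpha},\qquad \mathcal L=\tfrac12J^{-1}\nabla\cdot J\nabla .\tag{2.2}$$

Let $\nu_t$ be the $W$-invariant heat kernel measure of $\mathcal L$ issued from $q=0$. For $\kappa=i$ it is carried by the $W$-orbit of the fundamental alcove. Up to the unit of time, type C with $\kappa=1$ and $m_l=1$ is the DMPK equation with ballistic initial condition. Type A with $\kappa=i$ is Dyson's circular Brownian motion.

We use two properties of these Heckman–Opdam heat kernels [18, 19].

**(H1)** If $f$ is smooth, $W$-invariant and supported near $0$, then $\int f\,d\nu_t=f(0)+\int_0^t\!\int\mathcal Lf\,d\nu_s\,ds$.

**(H2)** We have $\nu_t=h_tJ\,dq$, where $h$ is jointly continuous for $t>0$ and $h_t(0)>0$. For $\kappa=1$, $h_t$ is positive everywhere.

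### 2.2 Diffusions with independent increments

Let $\mathcal H$ be the space of hermitean $N\times N$ matrices, with $\langle X,X'\rangle=\operatorname{tr}XX'$. Let $\mathfrak u$ be the antihermitean matrices. We identify $A=(K,P)\in\mathfrak u\oplus\mathcal H$ with the pair of matrices $(K+\kappa P,K-\kappa P)$, and write $P=P(A)$. The bracket is

$$[A,A']=\big([K,K']+\kappa^2[P,P'],\ [K,P']-[K',P]\big).\tag{2.3}$$

The corresponding group $\mathcal G$ consists of pairs $g=(g_+,g_-)$. For $\kappa=1$ it is $GL(N,\mathbb C)$, with $g_-=(g_+^\dagger)^{-1}$. For $\kappa=i$ it is $U(N)\times U(N)$. Using the principal logarithm, define

$$Y(g)=g_-^{-1}g_+=e^{2\kappa X(g)},\qquad r(g)=|X(g)|,\qquad\rho=r^2 .$$

The function $r$ is the distance from the origin in $\mathcal G/U(N)$, so $r(g^{-1}h)\le r(g)+r(h)$.

We regard each $A$ as a left-invariant vector field. From $Y(ge^{A})=e^{\kappa P-K}Y(g)e^{\kappa P+K}$ we obtain, near the identity $e$,

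$$X(e^A)=P+\tfrac12[P,K]+O(|A|^3),\qquad A\rho=2\langle X,P\rangle .\tag{2.4}$$

A *matrix diffusion* is a continuous process $g_t\in\mathcal G$ with $g_0=e$ and stationary independent increments $g_s^{-1}g_t$. By Hunt's theorem [20] its generator is

$$L=\tfrac12\sum_{a\ge1}Z_a^2+Z_0,\qquad Z_a=(K_a,P_a).\tag{2.5}$$

The finitely many $Z_a$ are arbitrary. We write $\mathfrak g$ for the Lie algebra generated by all of them, including $Z_0$. We write $Q=\sum_{a\ge1}P_a\otimes P_a$ for the covariance of the hermitean noise, viewed as an operator on $\mathcal H$.

**Example:** For $\kappa=1$, $Y=g_+^\dagger g_+$, and $g_+$ may be any transfer matrix driven by white noise. For $\kappa=i$, the choices $g_-=1$ and $g_-=\bar g_+$ give $Y=g_+$ and $Y=g_+^Tg_+$, as in the circular ensembles.

The diffusion *realizes* a datum if, for all $t$ in some interval $(0,t_0)$, the unordered eigenvalues of $Y(g_t)$ are distributed as $(e^{2\kappa q_1},\dots,e^{2\kappa q_N})$ with $q\sim\nu_t$. Only one-time distributions are involved. The eigenvalues are not assumed to form a Markov process.

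### 2.3 Lie triple systems and their Jacobians

A real subspace $V\subset\mathcal H$ is a *Lie triple system* if $[[V,V],V]\subset V$. We recall the standard facts from [21].

The set $\exp(2\kappa V)$ is a symmetric space. A maximal abelian subspace of $V$ can be diagonalized, which gives a subspace $\mathfrak a'\subset\mathbb R^N$. The restricted roots $R'$ are among the differences $q_j-q_k$. With their multiplicities $m'$ they define a weight $w'$ as in (2.1), and $w'$ is the Jacobian of polar coordinates on $V$. We call $(\mathfrak a',R',m')$ the datum of $V$.

If $E_b$ is an orthonormal basis of $V$, the *isotropic* generator $L_V=\frac12\sum_b(0,E_b)^2$ has radial part (2.2). It therefore realizes the datum of $V$. This is the direct correspondence described in [1].

The first lemma reads the Jacobian off the spectrum.

**Lemma 1.** *Let $X$ be a random element of a Lie triple system $V$ with continuous positive density. Suppose its spectrum is distributed as a vector $q\in\mathfrak a$ with density $hw$, where $h$ is continuous and positive. Then, after a permutation of coordinates, $\mathfrak a'=\mathfrak a$ and $w'=\mathrm{const}\cdot w$. If the datum is tight, then $(R',m')=(R,m)$.*

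**Proof.** In polar coordinates, the spectrum of $X$ is that of a vector in $\mathfrak a'$ with density $uw'$, where $u$ is continuous and positive. Symmetrize both laws over $S_N$. Their supports give $\bigcup_\sigma\sigma\mathfrak a=\bigcup_\sigma\sigma\mathfrak a'$. A real vector space is not a finite union of proper subspaces, so we may take $\mathfrak a'=\mathfrak a$.

Restricting the symmetrized laws to $\mathfrak a$ gives

$$\sum_{\sigma\in\mathcal A}(uw')(\sigma q)=w(q)\sum_{\sigma\in\mathcal A}h(\sigma q).$$

Hence $w'\le Cw$ locally, and $w'$ vanishes on each wall of $w$ to at least the same order as $w$. Integration over small balls centred at $0$ shows that $w$ and $w'$ have the same degree. Both are products of positive powers of moduli of linear forms, so they are proportional.

Each root of $R'$ is now a coordinate difference proportional to a root of $R$. Tightness gives the last assertion. ∎

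We also need an elementary fact. If a centred gaussian vector has squared norm $\chi^2_d$, with $d>0$ real, then the eigenvalues $\sigma_b$ of its covariance satisfy

$$\prod_b(1+2s\sigma_b)=(1+2s)^d\qquad(s\ge0).\tag{2.6}$$

Thus $d$ is an integer, and the covariance is an orthogonal projector of rank $d$.

## 3 The distance from the origin

In this section we extract information about $\mathfrak g$ from the law of the scalar $r(g_t)$. Small values of $r$ detect a dimension, and high moments detect an extrinsic curvature.

### 3.1 Short-time coefficients

For a function $f$ that is smooth near $e$, put $\langle f\rangle_j=L^jf(e)/j!$. After a cutoff away from $e$, this is the coefficient of $t^j$ in the asymptotic expansion of $\mathbb Ef(g_t)$. It depends only on the values $f(e^A)$ with $A\in\mathfrak g$, and

$$(j+1)\langle f\rangle_{j+1}=\langle Lf\rangle_j .\tag{3.1}$$

In the coordinates $A$, the operator $L$ is $\frac12\sum_a\partial_{Z_a}^2$ plus terms that lower the order of vanishing by at most one. Let $\zeta=\sum_{a\ge1}\xi_aZ_a$, with independent standard gaussians $\xi_a$. If $f_{2j}$ is a homogeneous polynomial of degree $2j$, it follows that

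$$f=f_{2j}+O(|A|^{2j+1})\quad\Longrightarrow\quad\langle f\rangle_j=\mathbb Ef_{2j}(\zeta).\tag{3.2}$$

By (H1), the same construction applies to $\nu_t$, with $\langle f\rangle^\nu_j=\mathcal L^jf(0)/j!$ for $W$-invariant $f$. The leading part of $\mathcal L$ is $\mathcal L_0=\frac12w^{-1}\nabla\cdot w\nabla$. Integration by parts gives $j\int f_{2j}\,d\nu^0=\int\mathcal L_0f_{2j}\,d\nu^0$. Therefore

$$f=f_{2j}+O(|q|^{2j+1})\quad\Longrightarrow\quad\langle f\rangle^\nu_j=\int f_{2j}\,d\nu^0 .\tag{3.3}$$

Applied to a cutoff function, the expansion also shows that $\nu_t(|q|>\delta)$ vanishes faster than any power of $t$.

### 3.2 Small balls

**Lemma 2.** *Let $d'=\dim P(\mathfrak g)$. For $0<t_1<t_2$ there is a constant $C$ such that, for small $\varepsilon$,*

$$\int_{t_1}^{t_2}\mathbb P\big(r(g_t)<\varepsilon\big)\,dt\le C\varepsilon^{d'} .$$

**Proof.** The process $(g_t,t)$ lives on the connected Lie subgroup $\hat G\subset\mathcal G\times\mathbb R$ whose algebra is generated by $(Z_0,1)$ and the $(Z_a,0)$, $a\ge1$. This subgroup need not be closed, and we use its own Lie group structure.

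Let $\hat L$ be the generator of this process, and let $\mu=\int_0^\infty\mathbb P((g_t,t)\in\cdot)\,dt$. Then $\mu\{t\le T\}=T$, and $\hat L^*\mu=0$ away from the identity. The adjoint is taken with respect to left Haar measure, for which a left-invariant field $Z$ has adjoint $-Z+\mathrm{const}$. So $\hat L^*$ is left-invariant, and it is hypoelliptic by Hörmander's theorem [22]. In particular $\mu$ has a smooth density $p$ for $t>0$.

Fix a left-invariant metric on $\hat G$. Let $O$ and $O'$ be the balls of small radii $\delta$ and $2\delta$ about the identity. The integrable solutions of $\hat L^*u=0$ on $O'$ form a closed subspace of $L^1(O')$ consisting of smooth functions. The closed graph theorem gives

$$\sup_O|u|\le C\int_{O'}|u| ,$$

and the same constant works on every left translate.

Choose a maximal $\delta$-separated set $\{\gamma_j\}$ in the slab $t_1\le t\le t_2$. The balls $\gamma_jO$ cover the slab. The balls $\gamma_jO'$ have bounded overlap, and for small $\delta$ they lie in $t_1/2\le t\le2t_2$. Hence

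$$\sum_j\sup_{\gamma_jO}p<\infty .\tag{3.4}$$

Suppose $\gamma_jO$ contains a point $h_0$ with $r(h_0)<\varepsilon$. By the triangle inequality, all such points of $\gamma_jO$ lie in $h_0\{h\in O':r(h)<2\varepsilon\}$. By (2.4), the projection of $X(h)$ onto $P(\mathfrak g)$ is a submersion near the identity. The last set therefore has Haar measure at most $C\varepsilon^{d'}$, uniformly in $j$. Together with (3.4) this proves the lemma. ∎

### 3.3 High moments

Assume in this subsection that $Q$ is the orthogonal projector onto $V=P(\mathfrak g)$, and write $d=\dim V$. For $(K,P)\in\mathfrak g$ set

$$\Theta(P)=(1-Q)[P,K].$$

This depends only on $P$. Indeed, if $(K',0)\in\mathfrak g$, then $[K',V]\subset V$ by (2.3). Thus $\Theta$ is a quadratic map on $V$. Let $c$ be the average of $\frac14|\Theta|^2$ over the unit sphere of $V$. Define

$$e_k=d(d+2)\cdots(d+2k-2),\qquad \Lambda_k=(k+1)\langle\rho^k\rangle_{k+1}-k(d+2k-2)\langle\rho^{k-1}\rangle_k .\tag{3.5}$$

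Note that $e_k=\mathbb E|P(\zeta)|^{2k}$.

**Lemma 3.** $\displaystyle\lim_{k\to\infty}\frac{\Lambda_k}{k^2e_k}=-2c$.

**Proof.** Write $\Gamma(f,f')=\sum_{a\ge1}Z_af\,Z_af'$, and put $\eta=|(1-Q)X|^2$ and $\psi=L\rho-d$. By (2.4), for $A\in\mathfrak g$,

$$\Gamma(\rho,\rho)=4(\rho-\eta),\qquad \eta=\tfrac14|\Theta(P)|^2+O(|A|^5),\qquad\psi(e)=0 .$$

The chain rule gives

$$L\rho^k=k(d+2k-2)\rho^{k-1}+k\rho^{k-1}\psi-2k(k-1)\rho^{k-2}\eta .\tag{3.6}$$

By (3.2), $\langle\rho^{k-2}\eta\rangle_k=c\,e_k$. With $a_k=\langle\rho^{k-1}\psi\rangle_k$, equation (3.1) yields

$$\Lambda_k=k\,a_k-2k(k-1)\,c\,e_k .$$

It remains to prove that $a_k=O(e_k)$.

The function $\rho$, and hence $\psi$, is invariant under left multiplication by $U(N)$. So the differential of $\psi$ at $e$ depends only on $P$. On $\mathfrak g$ it equals $\langle b,P\rangle$ for some $b\in V$. Since $Z_a\rho=2\langle P,P_a\rangle+O(|A|^2)$, we find

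$$\Gamma(\rho,\psi)=2\psi+\chi,\qquad\chi=O(|A|^2).$$

Combining this with (3.6), for $j\ge1$,

$$L(\rho^j\psi)=j(d+2j)\rho^{j-1}\psi+\rho^jL\psi+j\rho^{j-1}(\psi^2+\chi)-2j(j-1)\rho^{j-2}\eta\psi .$$

Apply $\langle\cdot\rangle_j$ and use (3.2). The last term is $O(|A|^{2j+1})$ and contributes nothing. The second contributes $e_jL\psi(e)$.

The third term contributes at most $Cj\,\mathbb E\big[|P(\zeta)|^{2j-2}|\zeta|^2\big]$ in modulus. The vector $\zeta$ is a linear function of $P(\zeta)$ plus an independent gaussian, so this is at most $C'je_j$. The constants do not depend on $j$.

Dividing by $e_{j+1}=(d+2j)e_j$ gives

$$\frac{(j+1)a_{j+1}}{e_{j+1}}=\frac{j\,a_j}{e_j}+O(1).$$

Summation yields $a_k=O(e_k)$. ∎

**Example:** Take $\kappa=1$ and $g_+=\begin{pmatrix}1&\sqrt2B_t\\0&1\end{pmatrix}$, where $B_t$ is a real Brownian motion. This process moves on a horocycle. Here $d=1$ and $[P_1,K_1]=\mathrm{diag}(-1,1)$, so $c=\frac12$. Directly, $\rho=B^2-B^4/6+\dots$, which gives $\Lambda_k=-k^2e_k$, in agreement with the lemma.

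# Part II

## 4 Identification of the symmetric space from the spectrum

We now compare the estimates of Part I with their counterparts for $\nu_t$.

### 4.1 The converse theorem

**Theorem 1.** *Let $\kappa=1$ or $\kappa=i$. Suppose that a matrix diffusion realizes a spectral datum $(\mathfrak a,R,m)$. Then:*

1. *$Q$ is the orthogonal projector onto a Lie triple system $V$ of dimension $d$. Moreover $P_0\in V$, and $[K_a,V]\subset V$ for all $a\ge0$. Hence $Y(g_t)$ stays on the symmetric space $\exp(2\kappa V)$.*
2. *This space has the same Weyl group as $R$, and the same total multiplicity $m_\alpha+m_{2\alpha}$ on every wall.*
3. *If the datum is tight, it is the datum of $V$.*

*In particular, a tight datum can be realized if and only if it is the datum of a symmetric space.*

**Proof.** Let $f$ be a symmetric polynomial on $\mathbb R^N$, multiplied by a cutoff in $|q|^2$. Equality of the laws for small $t$ gives

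$$\langle f(\operatorname{spec}X)\rangle_j=\langle f\rangle^\nu_j\quad\text{for all }j.\tag{4.1}$$

For $\kappa=i$ the branch of the logarithm is irrelevant, because $\nu_t(|q|>\delta)$ vanishes to all orders.

*The covariance.* By (3.2), (3.3) and (4.1), the spectrum of $P(\zeta)$ and the flat law $\nu^0$ have the same symmetric moments of even degree. The odd ones vanish for both. Both laws have gaussian tails, so

$$\operatorname{spec}P(\zeta)\sim\nu^0 .\tag{4.2}$$

Under $\nu^0$, $|q|^2$ is $\chi^2_d$. By (2.6), $Q$ is the projector onto a subspace $V\subset P(\mathfrak g)$ of dimension $d$.

*The dimension.* By (H2), $\int_{t_1}^{t_2}\nu_t(|q|<\varepsilon)\,dt\ge c_0\varepsilon^d$ with $c_0>0$. When the eigenvalues of $Y$ are $e^{2\kappa q_j}$ we have $r\le|q|$. Lemma 2, with $t_2<t_0$, therefore gives $\dim P(\mathfrak g)\le d$. Thus $P(\mathfrak g)=V$.

*The extrinsic curvature.* From (2.2),

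$$\mathcal L|q|^{2k}=k(d+2k-2)|q|^{2k-2}+k|q|^{2k-2}\tilde\psi,\qquad\tilde\psi=\sum_{\alpha\in R^+}m_\alpha\big(\kappa\alpha(q)\coth\kappa\alpha(q)-1\big).$$

Since $\tilde\psi=O(|q|^2)$, equations (4.1) and (3.3) give

$$\Lambda_k=k\,\big\langle|q|^{2k-2}\tilde\psi\big\rangle^\nu_k=O(ke_k).$$

Lemma 3 now forces $\Theta=0$.

*The algebra.* We have shown that $[K,P]\in V$ for every $(K,P)\in\mathfrak g$. Let $(K',P')$ be a second element of $\mathfrak g$. Polarization gives $[K,P']+[K',P]\in V$. Equation (2.3) gives $[K,P']-[K',P]\in P(\mathfrak g)=V$. Hence $[K,P']\in V$.

The first component of every element of $\mathfrak g$ therefore lies in the Lie algebra

$$\mathfrak n=\{K\in\mathfrak u:[K,V]\subset V\}.$$

Applying this to the bracket (2.3), we obtain

$$\kappa^2[P,P']\in\mathfrak n\qquad(P,P'\in V).\tag{4.3}$$

So $V$ is a Lie triple system, and $\mathfrak g\subset\mathfrak n\oplus V$. The connected group with algebra $\mathfrak n\oplus V$ is mapped by $Y$ onto $\exp(2\kappa V)$. This proves assertion 1.

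Assertions 2 and 3 follow from Lemma 1 applied to (4.2). The final statement follows from assertion 3 and the isotropic diffusion of subsection 2.3. ∎

The proof of assertion 1 used only the distribution of the scalar $r(g_t)$. The curvature of the ambient space is essential in (4.3), which would be empty for $\kappa=0$.

### 4.2 The ten classes

Cartan's list of restricted root systems ([21], or Table 1 of [1]) now gives a complete classification for the standard spectra.

**Corollary.** *Let $n\ge4$, and let $\kappa=1$ or $\kappa=i$. A standard datum can be realized, for some degeneracy $\ell$, if and only if its multiplicities appear in the following table.*

| Type | Multiplicities | Cartan class |
|---|---|---|
| A | $\beta=1,\ 2,\ 4$ | AI, A, AII |
| C | $(m_o,m_l)=(1,1),\ (2,1),\ (4,1)$ | CI, AIII, DIII |
| C | $(m_o,m_l)=(1,0),\ (2,0)$ | BDI, D |
| C | $(m_o,m_l)=(2,2),\ (4,3)$ | C, CII |

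**Proof.** These are all the symmetric spaces with restricted root system $A_{n-1}$, $C_n$ or $D_n$ for $n\ge4$. Their defining representations have standard spectra, with $\ell=2$ when the ordinary multiplicity is $4$ and $\ell=1$ otherwise. ∎

In particular, for $n\ge4$ and $\beta\notin\{1,2,4\}$, no matrix diffusion of any size produces the solution of the DMPK equation.

**Example:** Assertion 2 also covers data that are not tight. For $BC_n$ with zero modes and $n\ge4$, the Dyson and boundary indices $(m_o,\,m_s+m_l)$ must be those of a symmetric space. For $E_8$ the multiplicity must be $1$ or $2$.

## 5 Quantum transport: a single length suffices

For a transfer matrix, the $P_a$ describe backscattering and the $K_a$ describe forward scattering. Call the diffusion *split* if these two noises are independent and there is no drift. Equivalently, (2.5) can be written with $Z_0=0$ and with $K_a=0$ or $P_a=0$ for each $a$. Both covariances remain arbitrary.

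The next theorem shows that isotropy of the backscattering covariance, which is sufficient by [9], is also necessary even at one length.

**Theorem 2.** *Let $\kappa=1$. Let the datum be tight with $R$ irreducible, and let the diffusion be split. Suppose that the spectrum of $X(g_\tau)$ has the law $\nu_\tau$ for one $\tau>0$. Then $Q$ is the projector onto a Lie triple system with datum $(\mathfrak a,R,m)$, which is normalized by all the $K_a$. The spectrum then has the law $\nu_t$ for every $t$.*

The case of two different times on the two sides reduces to this one by rescaling the noise.

**Proof.** *The space.* The algebra $\mathfrak g$ is stable under $(K,P)\mapsto(K,-P)$. So $\mathfrak g=\mathfrak k\oplus V$, where $V=P(\mathfrak g)$ is a Lie triple system normalized by $\mathfrak k$.

By invariance of the trace form, the orthogonal complement of $[V,V]$ in $\mathfrak k$ commutes with $V$. It contributes only a commuting unitary factor to $g_t$, which does not affect $Y$. We discard it and assume $\mathfrak k=[V,V]$. The group generated is then $G=H\exp V$, with $H$ compact.

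The $Z_a$ generate $\mathfrak g$ and there is no drift, so $g_\tau$ has a smooth, strictly positive density on $G$ [23]. Lemma 1 and (H2) show that $V$ has datum $(\mathfrak a,R,m)$. Since the roots are now coordinate differences, tightness implies that $\mathcal A$ preserves $(R,m)$. Every $\mathcal A$-invariant function of the radial coordinate is almost surely determined by the spectrum.

*The averaged anisotropy.* Write $V=\mathfrak z\oplus V_0$, where $\mathfrak z$ is the centre and $H$ acts irreducibly on $V_0$. Let $D=Q-1$ on $V$. We must show that $D=0$.

The $\mathfrak z$-component of $X(g_\tau)$ is gaussian, and its norm is an $\mathcal A$-invariant radial function. By (2.6), the compression of $D$ to $\mathfrak z$ vanishes. The $H$-average of $D$ is therefore $s$ times the projector onto $V_0$, for some real $s$.

*An inequality.* Let $\pi$ be a representation of $G$ of one of two kinds:

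- unitary; or
- finite-dimensional, with $\pi(\mathfrak k)$ antihermitean and $\pi(V)$ hermitean.

In both cases $T_t=\mathbb E\pi(g_t)$ is a self-adjoint semigroup. In the first case this holds because $g_t^{-1}$ and $g_t$ have the same law. In the second it holds because $\pi(L)$ is hermitean.

Let $v$ be a smooth $H$-fixed unit vector with $\pi(L_V)v=\gamma v$, and put $\gamma_0=\langle v,\pi(L_{V_0})v\rangle$. Averaging over $H$ gives $\langle v,\pi(L)v\rangle=\gamma+s\gamma_0$.

Suppose that $\langle v,\pi(g)v\rangle$ is $\mathcal A$-invariant as a radial function. Its expectation at time $\tau$ is then the same as for the isotropic diffusion. Jensen's inequality for the spectral measure of $v$ gives

$$e^{\tau\gamma}=\langle v,T_\tau v\rangle\ \ge\ e^{\tau(\gamma+s\gamma_0)} .\tag{5.1}$$

Thus $s\gamma_0\le0$. If $s\gamma_0=0$, then equality holds in (5.1), and $\pi(L)v=\gamma v$.

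*The two signs.* First take the unitary spherical principal series with parameter zero, trivial on $\exp\mathfrak z$. Its spherical function depends only on the root datum, so it is $\mathcal A$-invariant. Here

$$\gamma_0=-\tfrac18\Big|\sum_{\alpha\in R^+}m_\alpha\alpha\Big|^2<0,$$

and hence $s\ge0$.

Next take the representation $X'\mapsto g_+X'g_+^\dagger$ on $\mathcal H$, and its tensor square. For $k=1,2$ the $H$-fixed vector $1^{\otimes k}$ has matrix coefficient $(\operatorname{tr}Y)^k$. Decompose this vector into eigenvectors $v_j$ of the Casimir operator. The eigenspaces are orthogonal and $G$-invariant.

The matrix coefficient of $v_j$ is obtained from $(\operatorname{tr}Y)^k$ by applying a polynomial in $\mathcal L$. It is therefore $\mathcal A$-invariant, and (5.1) applies to each normalized $v_j$. Now $\gamma_0\ge0$ for all $j$, and $\gamma_0>0$ for some $j$ because $\pi(P)1=2P$. Hence $s\le0$.

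*Equality.* So $s=0$, and equality holds in (5.1) for every $v_j$. Summing over $j$ gives $\pi(L-L_V)1^{\otimes k}=0$.

Write $D=\sum_bD_bE_b\otimes E_b$ in an orthonormal eigenbasis. The case $k=1$ gives $\sum_bD_bE_b^2=0$. The case $k=2$ gives

$$\sum_bD_b\big(E_b^2\otimes1+2E_b\otimes E_b+1\otimes E_b^2\big)=0 .$$

Hence $D=0$. Finally, $L$ and $L_V$ agree on right $H$-invariant functions, which proves the last assertion. ∎

## 6 Gaussian ensembles within and beyond symmetric spaces

We turn to zero curvature. A *gaussian model* of a standard datum is a centred gaussian matrix $X\in\mathcal H$, with arbitrary covariance, whose spectrum has the law $\nu^0$. By (2.6), $X$ is the standard gaussian on a subspace $V$ of dimension $d$.

### 6.1 The converse under an isotropy condition

Put $k=3$ for type A and $k=4$ for type C. Let $\Delta_V$ be the Laplacian of $V$, and consider the condition

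$$\Delta_V\operatorname{tr}X^k=\mathrm{const}\cdot\operatorname{tr}X^{k-2}\quad\text{on }V.\tag{6.1}$$

For type A this holds whenever $S=\mathbb EX^2$ is a multiple of the identity, because $\Delta_V\operatorname{tr}X^3=6\operatorname{tr}SX$. For type C it holds whenever some group of unitary conjugations, even a finite one, acts irreducibly on $V$.

**Theorem 3.** *A gaussian model satisfies (6.1) if and only if $V$ is a Lie triple system with datum $(\mathfrak a,R,m)$. For $n\ge4$ its multiplicities are then among the ten in the Corollary.*

**Proof.** Let $p_j=\sum_iq_i^j$. By symmetry, $2\mathcal L_0p_k=c_1p_{k-2}$ for a constant $c_1$. On a Lie triple system with this datum, $2\mathcal L_0$ is the radial part of $\Delta_V$, so (6.1) holds.

Conversely, let $F=\operatorname{tr}X^k$, and assume (6.1) with constant $c_2$. For a polynomial $G$, gaussian integration by parts gives

$$\mathbb E\langle\nabla F,\nabla G\rangle=\mathbb E\big[G\,(kF-c_2\operatorname{tr}X^{k-2})\big].\tag{6.2}$$

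The same formula holds under $\nu^0$, with $c_1$ in place of $c_2$.

For $k=4$ take $G=1$. For $k=3$ take $G=\operatorname{tr}X$, for which the left side equals $\mathbb E[FG]$ in both settings. In either case the constant is determined by the law of the spectrum, so $c_1=c_2$.

Now take $G=F$. The right side of (6.2) is the same in both settings. On $\mathfrak a$ we have $|\nabla p_k|^2=k^2p_{2k-2}$, because $(q_i^{k-1})_i\in\mathfrak a$. On $V$, the gradient $\nabla F$ is $k$ times the projection $\Pi_VX^{k-1}$. Hence

$$\mathbb E|\Pi_VX^{k-1}|^2=\mathbb E|X^{k-1}|^2 ,$$

and $X^{k-1}\in V$ for every $X\in V$. A space closed under squares is closed under anticommutators, so in both cases $V$ is closed under cubes.

Differentiating the cube shows that $T_X:X'\mapsto X^2X'+XX'X+X'X^2$ preserves $V$. This operator multiplies the block joining the eigenvalues $a$ and $b$ of $X$ by $a^2+ab+b^2$. For a generic standard spectrum, that number determines $(a-b)^2$. So $\mathrm{ad}_X^2$ is a polynomial in $T_X$. It follows that $[X,[X,V]]\subset V$ for almost every $X$, and therefore for all $X\in V$.

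By polarization, $[X,[X',X'']]$ is totally antisymmetric modulo $V$. The Jacobi identity then makes it zero modulo $V$. Thus $V$ is a Lie triple system, and Lemma 1 identifies its datum. ∎

### 6.2 All integer multiplicities occur

Without (6.1), the flat case differs sharply from the curved ones. In the constructions below we omit an overall scale factor.

**Theorem 4.** *Every choice of integer multiplicities for a standard datum has a gaussian model, for a suitable degeneracy $\ell$.*

**Proof.** We start from the models of [10], whose entries are independent up to symmetry.

For type A, let $T$ be symmetric and tridiagonal, with $T_{ii}\sim N(0,1)$ and $\sqrt2\,T_{i,i+1}\sim\chi_{\beta(n-i)}$. Its eigenvalue density is proportional to $\prod_{i<j}|x_i-x_j|^\beta e^{-\sum x_i^2/2}$.

For type C, let $T=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}$. Here $B$ is bidiagonal, with $B_{ii}\sim\chi_{m_l+1+m_o(n-i)}$ and $B_{i+1,i}\sim\chi_{m_o(n-i)}$. The eigenvalues $\pm x_i$ have density proportional to $\prod_{i<j}|x_i^2-x_j^2|^{m_o}\prod_i|x_i|^{m_l}e^{-\sum x_i^2/2}$.

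All the $\chi$ parameters are integers. Replace each variable $\chi_k$ by $\sum_{j=1}^ky_j\gamma_j$, where the $y_j$ are standard gaussians and the $\gamma_j$ are anticommuting hermitean involutions. Use a separate tensor factor for each variable. The resulting matrix is hermitean and gaussian.

The substituted blocks commute with one another and have eigenvalues $\pm|y|$. After diagonalizing them, the matrix becomes a direct sum of copies of $T$ with some off-diagonal signs changed. The graph of $T$ is a path, so a diagonal conjugation removes these signs. ∎

### 6.3 A fractional Dyson index

For three levels we can determine exactly which indices occur, and they need not be integers.

**Theorem 5.** *Type A with $n=3$ has a gaussian model, for some $\ell$, if and only if $3\beta$ is a positive integer. For $\beta=1/3$ a model with $\ell=1$ is $\sqrt2\,v\,1+X_0$, where $v,x,y,z$ are independent standard gaussians and*

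$$X_0=\begin{pmatrix}2z&\sqrt{\tfrac83}\,y+i\sqrt{\tfrac32}\,x&i\sqrt{\tfrac32}\,x\\[2pt]\sqrt{\tfrac83}\,y-i\sqrt{\tfrac32}\,x&-z&\tfrac{y}{\sqrt3}\\[2pt]-i\sqrt{\tfrac32}\,x&\tfrac{y}{\sqrt3}&-z\end{pmatrix}.\tag{6.3}$$

**Proof.** Necessity holds because $d=3+3\beta$ is an integer.

For sufficiency, put $\sigma^2=x^2+y^2+z^2$. Expanding (6.3) gives $\operatorname{tr}X_0=0$, $\operatorname{tr}X_0^2=6\sigma^2$, and

$$\det X_0=2z(y^2+z^2)+x^2(3z+\sqrt3\,y)=2\sigma^3\operatorname{Re}\Omega,\qquad\Omega=\frac{(z+iy)(\sigma^2+e^{-i\pi/3}x^2)}{\sigma^3}.$$

The eigenvalues of $X_0$ are therefore $2\sigma\cos(\theta+2\pi j/3)$, where $\cos3\theta=\operatorname{Re}\Omega$ and $0\le\theta\le\pi/3$. They depend on $x$ only through $x^2$. The key identity is

$$|\Omega|^2=\frac{(\sigma^2-x^2)(\sigma^4+\sigma^2x^2+x^4)}{\sigma^6}=1-\frac{x^6}{\sigma^6}.$$

The same algebraic identity underlies Grover's $\pi/3$ fixed-point search [24].

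Let $x^2$ have the law $\chi^2_k$. Then $\sigma\sim\chi_{k+2}$, and $\sigma$ is independent of $\Omega$. The ratio $x^2/\sigma^2$ has the law $\mathrm{Beta}(k/2,1)$, so $\mathbb P(1-|\Omega|^2\le u)=u^{k/6}$.

The phase of $\Omega$ is uniform and independent of its modulus, because the phase of $z+iy$ is uniform and independent of $(x,\sigma)$. Thus $\Omega$ has density proportional to $(1-|\Omega|^2)^{k/6-1}$ on the unit disc. Its real part $f$ has density proportional to $(1-f^2)^{k/6-1/2}$. The joint law of $(\sigma,\theta)$ is then proportional to

$$(\sigma^3\sin3\theta)^{k/3}\,e^{-\sigma^2/2}\,\sigma\,d\sigma\,d\theta .$$

The Vandermonde determinant is proportional to $\sigma^3\sin3\theta$. Adding $\sqrt2\,v\,1$ supplies the trace and makes the sum of squared eigenvalues equal to $6(\sigma^2+v^2)$. This is the flat law with $\beta=k/3$.

For $k=1$ we may take $x$ gaussian. For $k>1$ replace $x$ by $\sum_{j=1}^kx_j\gamma_j$, as in Theorem 4. ∎

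## 7 Summary and conclusion

We have shown that the correspondence between random matrices and symmetric spaces can be reversed for both signs of nonzero curvature. Among all continuous matrix processes with stationary independent multiplicative increments, an eigenvalue law of root type forces a symmetric space and isotropic noise on it. For standard spectra with $n\ge4$, the ten Cartan classes are exactly the possibilities. For a split transfer matrix diffusion, one length is enough.

The flat member of each triplet behaves differently. Condition (6.1) singles out the Cartan ensembles. Without it, gaussian matrices realize every integer multiplicity, and for three levels they realize precisely the positive multiples of $1/3$.

Two questions remain open here. For $n\ge4$ we know that every integer $\beta$ has a gaussian model and that $\beta n(n-1)/2$ must be an integer, but we have not determined the exact set. We also do not know whether Theorem 2 holds for positive curvature, where (5.1) supplies only one of the two inequalities.
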